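\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\swapnumbers
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\ot}{\otimes}
\newcommand{\tr}{\triangleright}
\newcommand{\I}{\mathcal I}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\itm}[1]{\medskip\noindent{\bf #1}\par\smallskip\noindent}
\begin{document}

\begin{center}
{\bf\Large Integrals on Weak Multiplier Hopf Algebras}\\[4pt]
{\bf Existence, uniqueness and faithfulness}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\itm{Abstract}
Van Daele and Wang constructed the dual of a regular weak multiplier Hopf algebra that has a faithful set of integrals. We prove the converse: if a dual exists, then so do the integrals, and a trace formula produces them.

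We then determine all the integrals. They form an invertible bimodule over the source algebra, described by a permutation of its matrix blocks. A single faithful integral exists exactly when this permutation preserves the sizes of the blocks, and every permutation occurs.

This settles two conjectures of Van Daele and Wang in the negative. The Frobenius property does not imply that there is a faithful integral. Nor is the existence of one determined by the base algebra, even when the underlying algebra is also known. Nevertheless, the modular automorphism, the modular element and Radford's formula for $S^4$ always exist on a full corner.

\section{Introduction}

An \emph{algebraic quantum groupoid} is a regular weak multiplier Hopf algebra $(A,\Delta)$ whose left integrals form a faithful set. The main theorem of \cite{VW3} is that this class is closed under duality.

For multiplier Hopf algebras, an integral is unique up to a scalar, is faithful, and has a modular automorphism and a modular element \cite{VD1}. For algebraic quantum groupoids, the corresponding structure is obtained in \cite{VW3} only when some single integral is faithful. That hypothesis is also made in \cite{K}, and it is discussed in \cite{TVW}. Section 4 of \cite{VW3} raises three questions about it.
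\begin{itemize}
\item[(Q1)] Is there a faithful integral whenever the algebra $A$ is Frobenius?
\item[(Q2)] Does the existence of a faithful integral depend only on the base algebra?
\item[(Q3)] What becomes of the Radon--Nikodym elements, the modular element and the modular automorphism when no integral is faithful?
\end{itemize}
Positive answers to (Q1) and (Q2) are suggested there. We answer all three questions, and we show that integrals are necessary for duality.

\itm{Relation with earlier work}
A finite-dimensional weak Hopf algebra has a faithful integral if and only if it is Frobenius (Theorem 3.16 of \cite{BNS}). In the same setting, invertible modules of integrals appear in \cite{Ve}, and an $S^4$ formula appears in \cite{N}. Iovanov and Kadison \cite{IK} showed that a finite-dimensional base algebra forces the Frobenius property exactly when its blocks have equal size. Corollary \ref{cor:base} extends their result. The answer to (Q1), on the other hand, is the opposite of the finite-dimensional one.

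Our existence theorem is modelled on Sweedler's description of the rational dual of a Hopf algebra \cite{Sw} and on the trace formula for finite quantum groups in \cite{VD2}. Lemma \ref{lem:free} refines the faithfulness argument of \cite{VD1} and of Lemma 1.16 in \cite{VW3}. Related results for a single full integral on a multiplier Hopf algebroid are in \cite{T}. Our examples use the idea of Morita base change \cite{Sch}, as do those of \cite{IK}.

\itm{Content of the paper}
In \emph{Section} \ref{s:ex} we construct integrals from a dual (Theorem \ref{thm:ex}). In \emph{Section} \ref{s:un} we prove uniqueness (Theorem \ref{thm:un}) and the criterion for faithfulness (Theorem \ref{thm:fa}). In \emph{Section} \ref{s:mo} we obtain the modular structure, which completes the answer to (Q3). In \emph{Section} \ref{s:exa} we realize all permutations and answer (Q1) and (Q2). \emph{Section} \ref{s:co} lists what remains open.

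\itm{Conventions and notations}
Throughout, $(A,\Delta)$ is a regular weak multiplier Hopf algebra over $\mathbb C$, with counit $\varepsilon$, antipode $S$ and canonical idempotent $E$. The algebra $A$ has local units, and $\Delta(A)(1\ot A)=E(A\ot A)$. For a functional $\omega$ on $A$ and $m\in M(A)$ we write
\[ m\omega=\omega(\,\cdot\,m),\qquad \omega m=\omega(m\,\cdot\,). \]

The source algebra $B=\varepsilon_s(A)$ and the target algebra $C=\varepsilon_t(A)$ commute, act unitally on $A$, and are exchanged by $S$. Their multiplier algebras are $A_s$ and $A_t$. For $y,y'\in A_s$ we have $\Delta(yay')=(1\ot y)\Delta(a)(1\ot y')$.

The element $E\in M(B\ot C)$ is a regular separability idempotent \cite{VW2,VD3}. In particular its legs are $B$ and $C$, the element $(S\ot S)E$ is the flip of $E$, and $E_{(1)}S(E_{(2)})=1$. By Section 4 of \cite{VD3},
\[ B=\bigoplus_{i\in I}M_{n_i}(\mathbb C). \]
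We fix matrix units $e^i_{rs}$ in $B$ and put $e_i=e^i_{11}$.

Let $F_1=(\iota\ot S)E$ and $F_2=(S\ot\iota)E$. Then $(y\ot1)F_1=F_1(1\ot y)$ for $y\in B$. In Sweedler notation, with summation signs omitted,
\begin{align}
a_{(1)}\ot\varepsilon_s(a_{(2)})&=(a\ot1)F_1,&
\varepsilon_t(a_{(1)})\ot a_{(2)}&=F_2(1\ot a),\label{eq:F}\\
\varepsilon_s(a_{(1)})\ot a_{(2)}&=(1\ot a)E,&
(S(a_{(1)})\ot1)\Delta(a_{(2)}b)&=(1\ot a)\Delta(b).\label{eq:E}
\end{align}

Let $\I$ be the space of \emph{left invariant} functionals, that is, those $\varphi$ with $(\iota\ot\varphi)\Delta(A)\subseteq A_t$. It is a bimodule over $A_s$. It is called a \emph{faithful set} if $a\I\ne0$ and $\I a\ne0$ for every $a\neq0$.

The pair $(A^{\rm op},\Delta)$ is a regular weak multiplier Hopf algebra with the same space $\I$. The \emph{mirror image} of a statement is the statement obtained by applying it to $A^{\rm op}$.

\itm{Basic references}
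The facts above are found in \cite{VW1,VW2,VW3,VD3}. We also use Propositions 1.4, 1.5, 1.6(i) and 1.13 of \cite{VW3}. The first two say that, for $\varphi\in\I$,
\begin{align}
(\iota\ot\varphi)(F_2(1\ot a))&=(\iota\ot\varphi)\big((1\ot a)(S^{-1}\ot\iota)E\big),\label{eq:kms}\\
(\iota\ot\varphi)((1\ot a)\Delta(b))&=S\big((\iota\ot\varphi)(\Delta(a)(1\ot b))\big).\label{eq:inv}
\end{align}
The third implies that, for $\varphi\in\I$, a right integral $\psi$ and $p,q\in A$,
\begin{equation}\label{eq:mix}
a=p_{(1)}\varphi(S(p_{(2)})q)\quad\Longrightarrow\quad a\psi\in A\varphi .
\end{equation}
The fourth says that, when $\I$ is a faithful set, the dual is $\widehat A=A\I=\I A$, and that right integrals give the same space. Products of subspaces denote linear spans.

\section{Existence of integrals}\label{s:ex}

A functional is \emph{reduced} if it has the form $\theta(b\,\cdot\,b')$ with $b,b'\in A$. For such a functional $\omega$, the element $\omega\tr y=(\iota\ot\omega)\Delta(y)$ lies in $A$. Convolution is given by $(\theta*\omega)(y)=\theta(\omega\tr y)$.

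Duality should turn modules over the dual into comodules over $A$. We ask for this only in the case of the regular module, and we do not ask for a coproduct on the dual.

\begin{defn}\label{def:dual}
i) A \emph{dual} of $A$ is a convolution algebra $D$ of reduced functionals that separates the points of $A$ and whose left multiplication comes from a coaction of $A$. By this we mean that for $\omega\in D$ and $c\in A$ there are $\rho,\rho'\in D\ot A$ with
\[ (c\theta)*\omega=(\iota\ot\theta)\rho,\qquad (\theta c)*\omega=(\iota\ot\theta)\rho'\qquad\text{for all }\theta\in D. \]

ii) A reduced functional $\omega$ has \emph{finite type} if $(\omega\tr A)c$ and $c(\omega\tr A)$ are finite-dimensional for all $c\in A$.
\end{defn}

Evaluating the formulas in i) at a point $y$ shows that $(\omega\tr y)c$ and $c(\omega\tr y)$ lie in the right legs of $\rho$ and $\rho'$. So every element of a dual has finite type.

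\begin{prop}\label{prop:trace}
Let $L:A\to A$ be linear. Assume that $\Delta(Ly)=(S^{-2}\ot L)\Delta(y)$ for all $y$, with the first leg covered, and that $L(A)c$ is finite-dimensional for all $c$. Then
\[ \lambda(x)=\Tr\big(y\mapsto L(y)x\big) \]
defines a left invariant functional.
\end{prop}

\begin{proof}
A linear map $A\to A\ot V$, with $V\subseteq A$ finite-dimensional, can be written as $y\mapsto\sum_kG_k(y)\ot q_k$. We call $\sum_kG_k(q_k)$ its partial trace. It does not depend on how the map is written.

Fix $c,d,x\in A$ and write $w=Ly$. Since $E(d\ot x)\in\Delta(A)(1\ot A)$, the map $y\mapsto\Delta(w)(d\ot x)$ has finite rank. Write
\begin{equation}\label{eq:G}
\Delta(w)(d\ot x)=\sum_k\omega_k(y)\,p_k\ot q_k .
\end{equation}
We compute in two ways the element
\[ J=\sum_kS(p_k)\,(\iota\ot\omega_k)\big(\Delta(q_k)(S^2(c)\ot1)\big). \]

i) Apply $p\ot q\mapsto(S(p)\ot1)\Delta(q)(S^2(c)\ot1)$ to \eqref{eq:G}. As a function of $y$, the right hand side then has partial trace $J$. By \eqref{eq:E}, the left hand side becomes $(S(d)\ot w)\Delta(x)(S^2(c)\ot1)$. Hence
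\[ J=S(d)\,\big((\iota\ot\lambda)\Delta(x)\big)\,S^2(c). \]

ii) Apply the map \eqref{eq:G} to the second leg of $\Delta(y)(S^2(c)\ot1)$. The first assumption on $L$ gives
\[ \sum_k(\iota\ot\omega_k)\big(\Delta(y)(S^2(c)\ot1)\big)\ot p_k\ot q_k
 =S^2(w_{(1)}c)\ot w_{(2)}d\ot w_{(3)}x . \]
Now apply $a\ot p\ot q\mapsto S(p)a\ot q$. As a function of $y$, the left hand side then has partial trace $J$. Write $E(1\ot x)=\sum_rb_r\ot x_r$ in $B\ot A$. By \eqref{eq:E}, the right hand side becomes
\[ S(d)S(\varepsilon_s(w_{(1)}))S^2(c)\ot w_{(2)}x=\sum_rS(d)S(b_r)S^2(c)\ot wx_r . \]
Hence $J=\sum_r\lambda(x_r)S(d)S(b_r)S^2(c)$.

As $c$ and $d$ are arbitrary, $(\iota\ot\lambda)\Delta(x)=\sum_r\lambda(x_r)S(b_r)$. This element lies in $C$.
\end{proof}

\begin{thm}\label{thm:ex}
For a regular weak multiplier Hopf algebra $A$, the following are equivalent.
\begin{itemize}
\item[i)] $A$ has a faithful set of integrals.
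\item[ii)] $A$ has a dual.
\item[iii)] The functionals of finite type separate the points of $A$.
\end{itemize}
In that case $\widehat A$ is the space of all functionals of finite type. In particular it contains every dual.
\end{thm}

\begin{proof}
Assume i). The elements of $\widehat A=A\I=\I A$ are reduced because $A$ has local units. They form an algebra by Proposition 2.1 of \cite{VW3}. For $\omega=\varphi a$, formula \eqref{eq:inv} gives $\omega\tr y=S(a_{(1)})\varphi(a_{(2)}y)$. So we can take $\rho=\varphi a_{(2)}\ot S(a_{(1)})c$ and $\rho'=\varphi a_{(2)}\ot cS(a_{(1)})$. Hence $\widehat A$ is a dual and ii) holds. We have seen that ii) implies iii).

It remains to prove that every $\omega$ of finite type lies in $\I A$. The mirror image then gives $\omega\in A\I$. Together these show that iii) implies i), and they give the last statement.

Choose $u\in A$ with $\omega=\omega u$, and a basis $b_1,\dots,b_m$ of $S(u)(\omega\tr A)$. Choose $u'\in A$ with $b_ku'=b_k$ for all $k$, and functionals $\beta_k$ with $\beta_k(b_l)=\delta_{kl}$. Put $\theta_k=\beta_k(S(u)\,\cdot\,u')$. For $z=\omega\tr y$, coassociativity shows that the right leg of $\Delta(z)$ lies in $\omega\tr A$. Therefore
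\begin{equation}\label{eq:z}
(1\ot S(u))\Delta(z)=\sum_k(\theta_k\tr z)\ot b_k .
\end{equation}

The maps $L_k(y)=S^{-2}(\theta_k\tr(\omega\tr y))$ satisfy the first assumption of Proposition \ref{prop:trace}, again by coassociativity. They also satisfy the second. Indeed, $(\theta_k\tr z)c$ is a slice of $\Delta(z)(c\ot u')$. Since $E(c\ot u')\in\Delta(A)(1\ot A)$, this depends only on finitely many products $za$. Let $\lambda_k\in\I$ be the functional associated with $L_k$.

By \eqref{eq:z} and \eqref{eq:F}, for $x\in A$,
\[ \sum_kL_k(y)S^{-1}(b_k)x=S^{-2}(\varepsilon_t(z))\,ux=\omega(E_{(2)}y)\,S^{-1}(E_{(1)})\,ux . \]
Take the trace with respect to $y$, and use $E_{(2)}S^{-1}(E_{(1)})=1$. We obtain
\[ \sum_k\lambda_k(S^{-1}(b_k)x)=\omega(ux)=\omega(x).\qedhere \]
\end{proof}

\section{Uniqueness and faithfulness}\label{s:un}

The first two statements do not assume that $\I$ is a faithful set.

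\begin{lem}\label{lem:free}
Let $\varphi_1,\dots,\varphi_m$ be linearly independent, with $\varphi_k\in e_{i_k}\I$. If $a_k\in Ae_{i_k}$ and $\sum_ka_k\varphi_k=0$, then all $a_k$ are zero.
\end{lem}

\begin{proof}
i) Consider any relation $\sum_ka_k\varphi_k=0$ with $a_k\in A$. By \eqref{eq:inv},
\begin{equation}\label{eq:rel}
\sum_k(\iota\ot\varphi_k)((1\ot x)\Delta(a_k))=0\qquad\text{for all }x\in A .
\end{equation}
Multiplying on the right by $c\in A$ gives $\sum_ka_{k(1)}c\ot a_{k(2)}\varphi_k=0$ in $A\ot A'$. Apply $p\ot\omega\mapsto\omega(S(p))$. As $c$ is arbitrary, we get $\sum_k\varepsilon_s(a_k)\varphi_k=0$.

ii) By \eqref{eq:rel}, the elements $b_k=(\theta\ot\iota)((c\ot1)\Delta(a_k))$ also satisfy $\sum_kb_k\varphi_k=0$, for all $c\in A$ and $\theta\in A'$. Apply i) to this relation. By \eqref{eq:F} we have $\varepsilon_s(b_k)=(\theta\ot\iota)((ca_k\ot1)F_1)$.

Write $(e_i\ot1)F_1=\sum_re^i_{1r}\ot y^i_r$. The elements $y^i_r$ lie in $Be_i$ because $(e_i\ot1)F_1=F_1(1\ot e_i)$. They are linearly independent because the left leg of $F_1$ is $B$. Since $a_k=a_ke_{i_k}$, and $c$ and $\theta$ are arbitrary,
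\begin{equation}\label{eq:ind}
\sum_{k,r}a_ke^{i_k}_{1r}\ot y^{i_k}_r\varphi_k=0 .
\end{equation}

iii) The functionals $y^{i_k}_r\varphi_k$ are linearly independent. Indeed, suppose that $\sum_kz_k\varphi_k=0$ with $z_k\in Be_{i_k}$. For $y\in e_iB$, each $yz_k$ is a scalar multiple of $e_{i_k}$. The independence of the $\varphi_k$ gives $yz_k=0$. This holds for all $i$ and $y$, so $z_k=0$.

Now \eqref{eq:ind} with $r=1$ gives $a_k=0$.
\end{proof}

\begin{cor}\label{cor:set}
$\I$ is a faithful set if and only if $e_i\I\ne0$ and $\I e_i\neq0$ for all $i$.
\end{cor}

\begin{proof}
If $\I$ is faithful, take $0\ne a\in Ae_i$. Then $ae_i\I\ne0$, so $e_i\I\neq0$. Conversely, let $a\ne0$. There are $i\in I$ and $y\in B$ with $aye_i\ne0$. If $0\ne\varphi\in e_i\I$, the lemma gives $a(y\varphi)\ne0$. The other side is the mirror image.
\end{proof}

In the rest of this section and in the next one, $A$ is an algebraic quantum groupoid.

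\begin{thm}\label{thm:un}
There is a permutation $\pi$ of $I$ such that $e_i\I e_j$ is one-dimensional for $i=\pi(j)$ and zero otherwise. Let $\varphi_j$ span $e_{\pi(j)}\I e_j$. Then the left invariant functionals are exactly the functionals
\begin{equation}\label{eq:T}
\varphi_t=\sum_{j,r,s}t^j_{rs}\;e^{\pi(j)}_{r1}\varphi_j\,e^j_{1s},
\end{equation}
where each $t^j$ is an arbitrary $n_{\pi(j)}\times n_j$ matrix. The matrices are determined by the functional, and $A_s$ acts on them by matrix multiplication on either side.
\end{thm}

\begin{proof}
i) Fix $j$. For $0\ne\varphi\in\I e_j$, let $V_\varphi$ be the span of the elements $p_{(1)}\varphi(S(p_{(2)})q)$ with $p,q\in A$. We claim that $V_\varphi$ is non-zero and independent of $\varphi$.

For a functional $\theta$ put $r=\theta(p_{(1)})S(p_{(2)})q$. Replacing $q$ by a product, we see that $\theta$ vanishes on $V_\varphi$ if and only if $\varphi r=0$ for all $p,q$. By the mirror image of Lemma \ref{lem:free}, this means that $e_jr=0$ for all $p,q$. This condition does not involve $\varphi$. It fails for some $\theta$, because the elements $r$ span $A$ by fullness of $\Delta$. This proves the claim.

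ii) Take a non-zero element $a$ of this common space, and a right integral $\psi$ with $a\psi\ne0$. By \eqref{eq:mix}, the functional $a\psi$ lies in $A\varphi$ for \emph{every} non-zero $\varphi\in\I e_j$.

On the other hand, if $\varphi\in e_i\I e_j$ and $\varphi'\in e_{i'}\I e_j$ were linearly independent, Lemma \ref{lem:free} would give $A\varphi\cap A\varphi'=0$. Hence $\sum_i\dim e_i\I e_j\le1$. Equality holds because $\I e_j\ne0$. The mirror image gives $\sum_j\dim e_i\I e_j=1$ for each $i$. So these dimensions are the entries of a permutation matrix.

iii) Every $\varphi\in\I$ is the sum of the functionals $e^i_{r1}(e^i_{1r}\varphi e^j_{s1})e^j_{1s}$, and the factor in brackets lies in $e_i\I e_j$. This gives \eqref{eq:T} and determines the coefficients. Conversely, on a given $a\in A$, and on the right leg of $\Delta(a)$, only finitely many terms of \eqref{eq:T} are non-zero. So each such sum belongs to $\I$. The action of $A_s$ is read off from the formula.
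\end{proof}

We call $\pi$ the \emph{modular permutation} of $A$. It does not depend on the choice of matrix units. If $B=\mathbb C$, the theorem is the usual uniqueness of integrals. Formula \eqref{eq:T} is the general form of the Radon--Nikodym theorem asked for in (Q3).

\begin{thm}\label{thm:fa}
The integral $\varphi_t$ is faithful if and only if all the matrices $t^j$ are invertible. Consequently, $A$ has a faithful integral if and only if
\[ n_{\pi(j)}=n_j\qquad\text{for all }j\in I . \]
\end{thm}

\begin{proof}
Put $\chi_{jr}=\sum_st^j_{rs}\varphi_je^j_{1s}$, so that $a\varphi_t=\sum_{j,r}(ae^{\pi(j)}_{r1})\chi_{jr}$. If each $t^j$ has linearly independent rows, the $\chi_{jr}$ are linearly independent. Lemma \ref{lem:free} then shows that $a\varphi_t=0$ implies $a=0$. Otherwise $y\varphi_t=0$ for some non-zero $y\in B$, and the non-zero space $Ay$ annihilates $\varphi_t$.

So $a\mapsto a\varphi_t$ is injective exactly when the rows of each $t^j$ are independent. By the mirror image, $a\mapsto\varphi_ta$ is injective exactly when the columns are.
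\end{proof}

For a finite-dimensional algebra, being Frobenius means that $A'\cong A$ as left modules. In this form, Theorem 3.16 of \cite{BNS} does extend, provided that the base is finite-dimensional.

\begin{prop}\label{prop:fin}
If $I$ is finite, then $A$ has a faithful integral if and only if $\widehat A\cong A$ as left $A$-modules.
\end{prop}

\begin{proof}
If $\varphi$ is faithful, then $\I=A_s\varphi$, and $a\mapsto a\varphi$ is an isomorphism.

For the converse, Lemma \ref{lem:free} and Theorem \ref{thm:un} give $\widehat A\cong\bigoplus_j(Ae_{\pi(j)})^{n_j}$, whereas $A\cong\bigoplus_j(Ae_j)^{n_j}$. The kernel of $\varepsilon_t$ is a left ideal, so $N=A/\ker\varepsilon_t\cong C$ is a finite-dimensional module. Since $\varepsilon_t(ya)=\varepsilon_t(a)S(y)$ for $y\in B$, we have $\dim e_iN=n_i$.

Because $A$ has local units, a module map $Ae_i\to N$ factors through $(A/\operatorname{Ann}N)e_i$, and the algebra $A/\operatorname{Ann}N$ has an identity. Hence $\operatorname{Hom}_A(Ae_i,N)\cong e_iN$. If $\widehat A\cong A$, it follows that $\sum_jn_jn_{\pi(j)}=\sum_jn_j^2$. Then $\sum_j(n_j-n_{\pi(j)})^2=0$.
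\end{proof}

\section{The modular structure}\label{s:mo}

Put
\[ e=\sum_ie_i\in A_s,\qquad f=S^{-1}(e)\in A_t,\qquad \varphi=\sum_j\varphi_j,\qquad\psi=\varphi\circ S . \]
Then $\varphi=e\varphi e$ and $\psi=f\psi f$. Theorem \ref{thm:un} gives $\I e=A_s\varphi$ and $e\I=\varphi A_s$. Together with Lemma \ref{lem:free}, this yields
\begin{equation}\label{eq:supp}
a\varphi=0\iff ae=0,\qquad \varphi a=0\iff ea=0,\qquad \widehat Ae=A\varphi,\qquad e\widehat A=\varphi A .
\end{equation}
Composing with $S$ gives the same statements for $\psi$ and $f$.

Since $(S^2\ot S^2)E=E$, we have $(S^{-1}\ot\iota)E=(\iota\ot S^2)F_2$. So \eqref{eq:kms} and the fullness of $E$ give the first of the formulas
\begin{equation}\label{eq:base}
\varphi x=S^2(x)\varphi\quad(x\in A_t),\qquad\quad \psi y=S^{-2}(y)\psi\quad(y\in A_s).
\end{equation}
The second follows by composing with $S$.

\begin{prop}\label{prop:sigma}
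There is a unique automorphism $\sigma$ of $eAe$ with $\varphi(ab)=\varphi(b\sigma(a))$ for $a\in eAe$ and $b\in A$. It satisfies $\Delta\sigma=(S^2\ot\sigma)\Delta$. The automorphism $\sigma'=S^{-1}\sigma^{-1}S$ of $fAf$ satisfies $\psi(ab)=\psi(b\sigma'(a))$.
\end{prop}

\begin{proof}
By \eqref{eq:supp}, both $a\mapsto\varphi a$ and $a\mapsto a\varphi$ are bijections from $eAe$ to $e\widehat Ae$. So $\varphi a=\sigma(a)\varphi$ defines a linear bijection $\sigma$. It is multiplicative because $\varphi aa'=\sigma(a)\varphi a'=\sigma(a)\sigma(a')\varphi$.

Using \eqref{eq:inv} twice, we find for $b\in A$ that
\begin{align*}
(\iota\ot\varphi)\big((1\ot b)\Delta(\sigma(a))\big)&=S\big((\iota\ot\varphi)((1\ot a)\Delta(b))\big)\\
&=S^2\big((\iota\ot\varphi)(\Delta(a)(1\ot b))\big).
\end{align*}
The right legs of $\Delta(a)$ and $\Delta(\sigma(a))$ lie in $eAe$, and the functionals $\varphi b$ separate the points of $eAe$. This gives the formula for $\Delta\sigma$. The last statement follows from $\psi=\varphi\circ S$.
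\end{proof}

To compare $\varphi$ with $\psi$ we use the idempotents
\[ P=ef,\qquad Q=eS^2(f),\qquad Q'=S^{-2}(e)f . \]
Each is the product of an idempotent of $A_s$ and an idempotent of $A_t$, both non-zero in every block. So they are full: $APA=AQA=AQ'A=A$. If $B$ is commutative, all three are equal to $1$.

\begin{thm}\label{thm:mod}
There are $\delta\in Q'M(A)Q$ and $\delta'\in QM(A)Q'$ such that $\delta\delta'=Q'$, $\delta'\delta=Q$ and
\[ \psi(ex)=\varphi(x\delta)\qquad\text{for all }x\in A . \]
Put $\alpha=\varepsilon\circ\sigma$ and $\alpha'=\varepsilon\circ\sigma^{-1}\circ S$. For $a\in PAP$ we have $\delta\sigma(a)=\sigma'(a)\delta$ and
\[ S^4\big((\iota\ot\alpha)\Delta(a)\big)=S^2(\delta')\,\big((\alpha'\ot\iota)\Delta(a)\big)\,S^2(\delta). \]
\end{thm}

\begin{proof}
i) By \eqref{eq:supp} and \eqref{eq:base}, we have $\widehat AP=A\varphi f=AQ\varphi$ and $\widehat AP=A\psi e=AQ'\psi$. So there is an isomorphism of left modules $\kappa:AQ'\to AQ$ with $x\psi=\kappa(x)\varphi$. Define right multipliers by $x\delta=\kappa(xQ')$ and $x\delta'=\kappa^{-1}(xQ)$. Then $\delta\delta'=Q'$, $\delta'\delta=Q$ and $x\psi e=(x\delta)\varphi$. As $A^2=A$, the last equality gives $\psi(ex)=\varphi(x\delta)$.

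ii) Formula \eqref{eq:base} gives $\sigma(faf)=S^2(f)\sigma(a)S^2(f)$ for $a\in eAe$. Hence $\sigma(PAP)=QAQ$. In the same way $\sigma'(PAP)=Q'AQ'$. For $a\in PAP$ and $x\in A$,
\[ (x\delta)\sigma(a)\varphi=(x\delta)\varphi a=x\psi a=x\sigma'(a)\psi e=\big((x\sigma'(a))\delta\big)\varphi . \]
By \eqref{eq:supp}, $(x\delta)\sigma(a)=x(\sigma'(a)\delta)$.

The space $QA$ is spanned by the products $\sigma(a)b$ with $a\in PAP$ and $b\in A$. So for every $b\in A$ there is $c\in A$ with $(x\delta)b=xc$ for all $x$. Thus $\delta\in M(A)$, and $\delta\sigma(a)=\sigma'(a)\delta$. It follows that $(x\delta')\sigma'(a)=x(\sigma(a)\delta')$, and so $\delta'\in M(A)$ for the same reason.

iii) Apply the counit to the second leg of $\Delta\sigma^{\pm1}=(S^{\pm2}\ot\sigma^{\pm1})\Delta$. Since $S$ flips the coproduct, we get
\[ \sigma(a)=S^2\big((\iota\ot\alpha)\Delta(a)\big),\qquad \sigma'(a)=S^{-2}\big((\alpha'\ot\iota)\Delta(a)\big). \]
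Insert these in $\sigma(a)=\delta'\sigma'(a)\delta$ and apply $S^2$.
\end{proof}

\section{Examples}\label{s:exa}

\itm{Prescribing the modular permutation}
Fix a set $I$, positive integers $(n_i)_{i\in I}$ and a permutation $\pi$ of $I$. Take $\gamma=0$ and $\Gamma=\mathbb Z$. If $\pi^2=\iota$, we also allow $\gamma=1$ and $\Gamma=\mathbb Z/2$.

Let $H$ be the well-known Hopf algebra generated by $g^{\pm1}$ and $x$, with
\[ xg=-gx,\qquad x^2=\gamma(1-g^2),\qquad \Delta(g)=g\ot g,\qquad\Delta(x)=1\ot x+x\ot g . \]
The elements $g^m$ and $g^mx$ form a basis. The antipode is bijective, with $S(x)=-xg^{-1}$. The coefficient $\varphi_H$ of $x$ is a left integral.

Grade $H$ by $\Gamma\times\Gamma$, giving $g$ degree $(1,1)$ and $x$ degree $(0,1)$. Then
\[ \Delta(H_{k,l})\subseteq\sum_\mu H_{k,\mu}\ot H_{\mu,l},\qquad S(H_{k,l})=H_{-l,-k}, \]
and $\varepsilon$ vanishes on $H_{k,l}$ for $k\ne l$.

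Let $X$ be a set with a map $u\mapsto\bar u$ to $I$ whose fibre over $i$ has $n_i$ points. Write $n_u=n_{\bar u}$. Let $M_X$ be the span of matrix units $e_{uv}$ indexed by $X$. Define $A$ as the subalgebra of $M_X\ot H\ot M_X$ spanned by the elements
\begin{equation}\label{eq:basis}
a=e_{uu'}\ot h\ot e_{vv'},\qquad h\in H_{k,l},\quad \bar u'=\pi^k(\bar u),\quad\bar v'=\pi^l(\bar v).
\end{equation}
For such an element put
\begin{align*}
\Delta(a)&=\sum_{(h)}\sum_{z,z'}n_{z'}^{-1}\,(e_{uu'}\ot h_{(1)}\ot e_{zz'})\ot(e_{zz'}\ot h_{(2)}\ot e_{vv'}),\\
\varepsilon(a)&=n_{u'}\,\delta_{uv}\delta_{u'v'}\,\varepsilon(h),\\
S(a)&=\frac{n_{v'}}{n_v}\;e_{v'v}\ot S(h)\ot e_{u'u}.
\end{align*}
For a term $h_{(1)}\ot h_{(2)}\in H_{k,\mu}\ot H_{\mu,l}$, the inner sum runs over all $z,z'$ with $\bar z'=\pi^\mu(\bar z)$.

\begin{thm}\label{thm:real}
The pair $(A,\Delta)$ is an algebraic quantum groupoid with source algebra $\bigoplus_iM_{n_i}(\mathbb C)$ and modular permutation $\pi$.
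\end{thm}

\begin{proof}
i) Finite sums of the idempotents $e_{uu}\ot1\ot e_{vv}$ are local units. Multiplying one leg of $\Delta(a)$ by an element of $A$ leaves only finitely many terms. The sums
\[ \Theta_\mu=\sum_{\bar z'=\pi^\mu(\bar z)}n_{z'}^{-1}e_{zz'}\ot e_{zz'} \]
satisfy $\Theta_\mu\Theta_\nu=\Theta_{\mu+\nu}$, so $\Delta$ is a homomorphism. Coassociativity and the counit property follow at once from those of $H$. Applying the counit after multiplying by a local unit shows that $\Delta$ is full. The map $S$ is an anti-automorphism of $A$.

ii) Let
\[ E=\sum_{\bar z=\bar z'}n_z^{-1}(1\ot1\ot e_{zz'})\ot(e_{zz'}\ot1\ot1). \]
Then $(\Delta\ot\iota)E=(E\ot1)(1\ot E)=(1\ot E)(E\ot1)$. For $a$ as in \eqref{eq:basis}, multiplying out the matrix units gives
\begin{align*}
\varepsilon_t(a)=a_{(1)}S(a_{(2)})&=\frac{n_{v'}}{n_v}\,\delta_{u'v'}\,\varepsilon(h)\;e_{uv}\ot1\ot1,\\
\varepsilon_s(a)=S(a_{(1)})a_{(2)}&=\delta_{uv}\,\varepsilon(h)\;1\ot1\ot e_{u'v'} .
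\end{align*}
Inserting these in the formula for $\Delta(a)$, we find
\begin{align*}
a_{(1)}\ot\varepsilon_t(a_{(2)})&=E(a\ot1),& \varepsilon_t(a_{(1)})a_{(2)}&=a,\\
\varepsilon_s(a_{(1)})\ot a_{(2)}&=(1\ot a)E,&\varepsilon_s(a_{(1)})S(a_{(2)})&=S(a).
\end{align*}
By Theorem 2.9 of \cite{VW1}, the properties in i) and ii) make $(A,\Delta)$ a weak multiplier Hopf algebra. It is regular because $S$ is bijective. Its source algebra is spanned by the elements $1\ot1\ot e_{vv'}$ with $\bar v=\bar v'$.

iii) For $w,w'\in X$ with $\bar w'=\pi(\bar w)$, define
\[ \varphi_{ww'}(a)=n_u\,\delta_{uu'}\,\varphi_H(h)\,\delta_{vw}\delta_{v'w'} . \]
Since $\varphi_H$ is supported in degree $(0,1)$, this functional is non-zero. For the same reason, only $\mu=0$ contributes to
\[ (\iota\ot\varphi_{ww'})\Delta(a)=\varphi_H(h)\,\delta_{vw}\delta_{v'w'}\;e_{uu'}\ot1\ot1, \]
and this element lies in $C$. Hence $e_{\pi(j)}\I e_j\ne0$ for all $j$. Now apply Corollary \ref{cor:set} and Theorem \ref{thm:un}.
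\end{proof}

\begin{cor}\label{cor:base}
Let $B$ be a direct sum of matrix algebras. Every algebraic quantum groupoid with source algebra $B$ has a faithful integral if and only if all blocks of $B$ have the same size. For every $B$, some algebraic quantum groupoid over $B$ has a faithful integral.
\end{cor}

\begin{proof}
Combine Theorems \ref{thm:fa} and \ref{thm:real}. For the first statement use a transposition of two blocks of different sizes. For the second use $\pi=\iota$.
\end{proof}

\itm{The Frobenius property}
Call an algebra \emph{Frobenius} if it has a faithful functional with a modular automorphism. The first example answers (Q1), already for unital algebras.

\begin{ex}\label{ex:trace}
Take $I=\{1,2\}$, $n_1=1$, $n_2=2$, the transposition $\pi$, and $\gamma=1$. Then \emph{$A$ is a weak Hopf algebra with a faithful set of integrals and a faithful trace, but with no faithful integral}. It is a finitely generated module over the central subalgebra $\mathbb C[g^{\pm2}]$.

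By Theorems \ref{thm:fa} and \ref{thm:real}, only the trace needs an argument. Let $\tau_H$ be the coefficient of $1$ in $H$. We have
\[ \tau_H(g^kx\,g^lx)=(-1)^l\,\tau_H(g^{k+l}-g^{k+l+2}). \]
This vanishes unless $k$ and $l$ have the same parity, so it is symmetric in $k$ and $l$. Hence $\tau_H$ is a trace.

Write $h=h_0+h_1x$ with Laurent polynomials $h_0,h_1$ in $g$. The numbers $\tau_H(hg^l)$ and $\tau_H(hxg^l)$ are the coefficients of $h_0$ and of $h_1(1-g^2)$. So $\tau_H$ is faithful.

Therefore $\tau=\Tr\ot\tau_H\ot\Tr$ is a faithful trace on $M_X\ot H\ot M_X$. Let $a$ be as in \eqref{eq:basis}, and let $b$ be a homogeneous elementary tensor of matrix units with $\tau(ab)\ne0$. Then the indices of $b$ are those of $a$ reversed, and its degree is the opposite one. So $b\in A$. It follows that $\tau$ remains faithful on $A$.
\end{ex}

The second example answers (Q1) and (Q2) simultaneously.

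\begin{ex}\label{ex:pair}
\emph{There are two algebraic quantum groupoids with isomorphic underlying algebras and isomorphic source algebras, exactly one of which has a faithful integral.}

Take $\gamma=0$, $I=\mathbb Z\times\{1,2\}$ and $\pi(m,r)=(m+1,r)$. For the first groupoid put $n_{(m,r)}=r$. For the second put $n_{(m,r)}=1$ if $m$ is even and $n_{(m,r)}=2$ if $m$ is odd. Both source algebras consist of countably many copies of $\mathbb C$ and of $M_2(\mathbb C)$. By Theorem \ref{thm:fa}, only the first groupoid has a faithful integral.

We show that the algebra $A$ does not depend on the numbers $n_i$. The group $\mathbb Z$ acts freely on $I\times I$ through $\pi\times\pi$. Choose a set $\Omega$ of representatives for the orbits. For $o,o'\in\Omega$, let $\Lambda_{oo'}$ be the sum of the spaces $H_{k,l}$ with $(\pi^k\times\pi^l)(o)=o'$.

For $\xi=(u,v)\in X\times X$, write $(\bar u,\bar v)=(\pi\times\pi)^{m(\xi)}(o(\xi))$ with $o(\xi)\in\Omega$. Write the element \eqref{eq:basis} as $e_{\xi\xi'}\ot h$, where $\xi'=(u',v')$. Then
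\[ e_{\xi\xi'}\ot h\longmapsto e_{\xi\xi'}\ot g^{m(\xi)}hg^{-m(\xi')} \]
is an algebra isomorphism from $A$ onto $\bigoplus_{\xi,\xi'}e_{\xi\xi'}\ot\Lambda_{o(\xi)o(\xi')}$. This algebra depends on the $n_i$ only through the cardinalities of the fibres of $\xi\mapsto o(\xi)$. All these fibres are countably infinite.
\end{ex}

\section{Conclusion and further research}\label{s:co}

The hypothesis of the duality theorem of \cite{VW3} is the right one: a faithful set of integrals is equivalent to the existence of a dual. A single faithful integral is a strictly stronger requirement. The only obstruction is the modular permutation, which cannot be recovered from the isomorphism classes of $A$ and $B$. The modular structure is present in either case, after passing to a full corner.

Two harder problems in this area are not solved here. The first is whether the antipode of a non-regular multiplier Hopf algebra can take values outside the algebra (see \cite{VD4}). All our arguments assume regularity. The second is Rollier's conjecture \cite{R} that every algebraic quantum group with positive integrals acts properly on a discrete quantum space.

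\begin{thebibliography}{VW3}
\bibitem[BNS]{BNS} G.~B\"ohm, F.~Nill and K.~Szlach\'anyi, \emph{Weak Hopf algebras I. Integral theory and C$^*$-structure}, J. Algebra 221 (1999).
\bibitem[IK]{IK} M.~C.~Iovanov and L.~Kadison, \emph{When weak Hopf algebras are Frobenius}, Proc. Amer. Math. Soc. 138 (2010), 837--845.
\bibitem[K]{K} B.-J.~Kahng, \emph{Construction of a C$^*$-algebraic quantum groupoid from a weak multiplier Hopf algebra}, arXiv:2109.08803.
\bibitem[N]{N} D.~Nikshych, \emph{On the structure of weak Hopf algebras}, Adv. Math. 170 (2002).
\bibitem[R]{R} L.~Rollier, \emph{Equivariant representation theory for proper actions on discrete spaces}, arXiv:2508.14991.
\bibitem[Sch]{Sch} P.~Schauenburg, \emph{Morita base change in quantum groupoids}, in: Locally compact quantum groups and groupoids, de Gruyter, 2003.
\bibitem[Sw]{Sw} M.~E.~Sweedler, \emph{Integrals for Hopf algebras}, Ann. of Math. 89 (1969).
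\bibitem[T]{T} T.~Timmermann, \emph{Integration on algebraic quantum groupoids}, arXiv:1507.00660.
\bibitem[TVW]{TVW} T.~Timmermann, A.~Van Daele and S.~Wang, \emph{Pairing and duality of algebraic quantum groupoids}, arXiv:1910.09897.
\bibitem[VD1]{VD1} A.~Van Daele, \emph{An algebraic framework for group duality}, Adv. Math. 140 (1998).
\bibitem[VD2]{VD2} A.~Van Daele, \emph{The Haar measure on finite quantum groups}, Proc. Amer. Math. Soc. 125 (1997).
\bibitem[VD3]{VD3} A.~Van Daele, \emph{Separability idempotents and multiplier algebras}, arXiv:1301.4398.
\bibitem[VD4]{VD4} A.~Van Daele, \emph{Single sided multiplier Hopf algebras}, arXiv:2403.06863.
\bibitem[VW1]{VW1} A.~Van Daele and S.~Wang, \emph{Weak multiplier Hopf algebras. The main theory}, arXiv:1210.4395.
\bibitem[VW2]{VW2} A.~Van Daele and S.~Wang, \emph{Weak multiplier Hopf algebras II. The source and target algebras}, arXiv:1403.7906.
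\bibitem[VW3]{VW3} A.~Van Daele and S.~Wang, \emph{Weak multiplier Hopf algebras III. Integrals and duality}, arXiv:1701.04951.
\bibitem[Ve]{Ve} P.~Vecserny\'es, \emph{Larson--Sweedler theorem and the role of grouplike elements in weak Hopf algebras}, J. Algebra 270 (2003).
\end{thebibliography}

\end{document}
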